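\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,algorithm,algorithmic}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Clip}{\mathsf{Clip}}
\newcommand{\Est}{\mathsf{Est}}
\newcommand{\BR}{\mathsf{BR}}
\newcommand{\TV}{D_{\mathsf{TV}}}
\newcommand{\KL}[2]{D_{\mathsf{KL}}(#1\,\|\,#2)}
\newcommand{\CLSI}{C_{\mathsf{LSI}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\wt}{\widetilde}
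\newcommand{\wh}{\widehat}

\title{High-accuracy sampling from mean-field equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stationary law of a mean-field Langevin system is a Gibbs measure whose potential depends on the measure itself. Existing samplers approximate it by finitely many particles and need $\poly(1/\delta)$ queries to reach error $\delta$. We give a sampler that needs $\polylog(1/\delta)$ queries. The interaction may be arbitrarily strong, and its strength enters the cost polynomially. The result covers convex interaction potentials under strongly convex confinement, bounded monotone kernels (including entropy-regularized zero-sum games), and two-layer networks with the squared or logistic loss. We also prove that no polylogarithmic bound is possible if only finitely many derivatives of the loss are controlled.
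\end{abstract}

\section{Introduction}

We consider the task of drawing a sample from a probability measure $\pi$ on $\R^d$ that is specified by a self-consistency equation
\begin{equation}\label{eq:mf}
\pi\propto\exp(-V-u_\pi),\qquad\text{for instance with}\quad u_\pi(x)=\int W(x,y)\,\pi(dy).
\end{equation}
In the main convex settings where this problem has been studied, we reach total variation error $\delta$ with $\polylog(1/\delta)$ queries. Bounds of this type are called \emph{high-accuracy} guarantees.

Solutions of \eqref{eq:mf} are the stationary laws of McKean--Vlasov diffusions. They describe granular media \cite{Mal01,CMV03}, infinitely wide two-layer networks trained with noise \cite{MMN18,NWS22,Chi22}, and regularized mixed equilibria of continuous games \cite{DJMRB20}.

Without interaction, high-accuracy sampling is well developed \cite{FYC23,AC24,CCDRa}. With interaction, all guarantees that we know of are polynomial in $1/\delta$. The standard method replaces $\pi$ by one marginal of an $n$-particle system and controls the error by propagation of chaos \cite{CRW22,SWN23,Nit24}. The closest earlier work is that of Kook, Zhang, Chewi, Erdogdu and Li \cite{KZCEL24}, who separate this approximation from the choice of a sampler for the particle system. Even if the latter is exact, the particle bias remains. For example, if $V(x)=x^2/2$ and $W(x,y)=(x-y)^2/2$, then $\pi=\mathsf N(0,\frac12)$, whereas one particle has stationary law $\mathsf N(0,\frac12+\frac1{2n})$. This forces $n\gtrsim1/\delta$, in line with the sharp rates of \cite{Lac22,AL26}. Other work lowers the cost of the interactions \cite{CKBOM26}, or expands and corrects the particle bias \cite{CST22,Bias26}. Removing a fixed number of orders in $1/n$, however, still leaves a power of $1/\delta$. Nor can one compute $u_\pi$ first, since estimating it to accuracy $\delta$ can take $\Omega(\delta^{-2})$ queries (Remark~\ref{rem:estimation}).

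Our starting point is an idea of Chen, Chewi, Daskalakis and Rakhlin \cite{CCDRb}. They showed that a high-accuracy sampler does not need accurate values of the potential, because unbiased estimates with light tails can be fed into a rejection step. In \eqref{eq:mf} the obvious estimate is $W(x,Y)$ with $Y\sim\pi$, but this is circular. If the circle is unrolled into a fixed-point iteration, then under strong interaction each sample consumes many samples of the previous iterate, and $\log(1/\delta)$ iterations again cost a power of $1/\delta$. This paper shows how to break the circle.

\subsection{Contributions}

Suppose first that $V$ is strongly convex and $W(x,y)=w(x-y)$ with $w$ convex, and let $\kappa$ be the condition number. We show that a $\delta$-accurate sample from $\pi$ can be drawn with
\[
\kappa^{O(1)}\,d^2\,\polylog(d/\delta)\qquad\text{queries to }\nabla V,\ w,\ \nabla w
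\]
(Theorem~\ref{thm:convex}). Suppose next that the interaction is monotone and bounded by $L$. We then need only
\[
\poly\bigl(L,\log(1/\delta)\bigr)\qquad\text{samples from Gibbs measures with explicit potentials}
\]
(Theorem~\ref{thm:monotone}). Under the usual uniform log-Sobolev assumption, these samples are supplied by known high-accuracy methods. The same bound holds for two-layer networks with an analytic convex loss (Theorem~\ref{thm:network}). None of these results assumes that the interaction is weak.

The method is to linearize \eqref{eq:mf} around a rough approximation $q$ of $\pi$. The linear part of the resulting equation for $\log(dq/d\pi)$ is large but stable, and a linear stochastic iteration inverts it with exponentially small bias. The remainder is of second order. We estimate it by products of independent recursive copies of the estimator, and because it is small, the recursion is entered so rarely that it dies out. The outcome is a bounded estimator with exponentially small bias, which is what the rejection step requires.

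Finally, we show that the regularity of the loss matters. If only $s+1$ of its derivatives are bounded, then $\delta^{-2/s+o(1)}$ queries are necessary (Proposition~\ref{prop:lower}).

Our polynomials in $\kappa$ and $L$ have high degree. The improvement is in the dependence on $\delta$, and at low accuracy particle methods can be cheaper.

\section{Preliminaries}

Throughout, $e^{-V}$ is integrable. A model assigns a \emph{field} $u_\mu:\R^d\to\R$ to each probability measure $\mu$. The \emph{best response} to $\mu$ is $\BR(\mu)\propto\exp(-V-u_\mu)$, so \eqref{eq:mf} reads $\pi=\BR(\pi)$. We treat three models.

\begin{assumption}[Convex potentials]\label{ass:convex}
The field is $u_\mu=w*\mu$ with $w$ even. The functions $V,w$ are $C^2$, with $\alpha I\preceq\nabla^2V\preceq\beta I$ and $0\preceq\nabla^2w\preceq\beta I$ for some $\alpha>0$. The minimizer of $V$ is known. We set $\kappa=\beta/\alpha$.
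\end{assumption}

\begin{assumption}[Monotone kernel]\label{ass:monotone}
The field is $u_\mu(x)=\int W(x,y)\,\mu(dy)$, where $|W|\le L$ with $L\ge1$, and $\iint W\,d\sigma\,d\sigma\ge0$ for every finite signed measure $\sigma$ of total mass zero. The kernel need not be symmetric.
\end{assumption}

\begin{assumption}[Two-layer network]\label{ass:network}
There are features $\phi_1,\dots,\phi_S:\R^d\to[-1,1]$ and convex losses $\ell_1,\dots,\ell_S$ such that
\[
u_\mu=\frac1S\sum_{i=1}^S\ell_i'(m_\mu(i))\,\phi_i,\qquad m_\mu(i)=\int\phi_i\,d\mu .
\]
Each $\ell_i'$ extends holomorphically to $\{z\in\mathbb C:\mathrm{dist}(z,[-1,1])<1\}$, where it is bounded by $L\ge1$. Its Taylor coefficients are available to the algorithm.
\end{assumption}

\begin{example}[Kernels and games]
Assumption~\ref{ass:monotone} holds for every bounded positive semidefinite kernel. It also holds for the antisymmetric kernel $W((x_1,x_2),(y_1,y_2))=g(x_1,y_2)-g(y_1,x_2)$ with $g$ bounded. If moreover $V=V_1(x_1)+V_2(x_2)$, then $\pi$ is the entropy-regularized equilibrium of the zero-sum game with payoff $g$.
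\end{example}

\begin{example}[Losses]
Under Assumption~\ref{ass:network}, $\pi$ minimizes $\frac1S\sum_i\ell_i(m_\mu(i))+\int V\,d\mu+\int\mu\log\mu$. At temperature $\tau\le1$ and with labels $y_i=\pm1$, the squared loss $(z-y_i)^2/(2\tau)$ and the logistic loss $\tau^{-1}\log(1+e^{-y_iz})$ both qualify with $L=3/\tau$.
\end{example}

Under Assumption~\ref{ass:convex}, \eqref{eq:mf} has a unique solution with finite second moment \cite{CMV03}. Assumptions~\ref{ass:monotone} and~\ref{ass:network} each imply
\begin{equation}\label{eq:field}
\|u_\mu\|_\infty\le L,\qquad \|u_\mu-u_{\mu'}\|_\infty\le L\|\mu-\mu'\|_1,\qquad \int(u_\mu-u_{\mu'})\,d(\mu-\mu')\ge0,
\end{equation}
where $\|\mu-\mu'\|_1=2\TV(\mu,\mu')$. In these two cases a solution exists by Schauder's theorem on $\{|u|\le L\}\subset L^2(e^{-V})$, since bounded kernels define compact operators. It is unique because, for two solutions, the last integral in \eqref{eq:field} is minus their symmetrized KL divergence.

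Gibbs measures with explicit potentials are sampled by the following result.

\begin{lemma}[{\cite[Theorem 3.4, case 1]{CCDRb}}]\label{lem:inner}
Let $\nabla f$ be $\beta$-Lipschitz, and let $\mu\propto e^{-f}$ have log-Sobolev constant $\CLSI$. Suppose that we have unbiased estimates of $\nabla f$ whose error is at most $\sigma$ almost surely, and an initial law $\mu_0$ with $\log(1+\chi^2(\mu_0\,\|\,\mu))\le\Delta$. Then $\mu$ can be sampled to total variation error $\delta$ with $\CLSI(\beta\sqrt d+\sigma^2)$ queries, up to a factor polylogarithmic in $d$, $\Delta$, $1/\delta$ and $\CLSI(\beta+\sigma^2)$.
\end{lemma}

\paragraph{Notation.}
The constants $c,C>0$, and those in $\lesssim$ and $O(\cdot)$, are absolute unless stated otherwise. The symbol $\wt O$ also hides polylogarithmic factors in the parameters and in $1/\delta$. We write $\nu(f)=\int f\,d\nu$. For a possibly random function $f$ on a probability space $(E,\nu)$, we put $\|f\|_p=(\E\,\nu(|f|^p))^{1/p}$, whereas $\|f\|_{L^p(\nu)}$ involves no expectation. The norm of an operator from $L^2(\nu)$ to $L^p(\nu)$ is $\|\cdot\|_{2\to p}$.

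\section{High-accuracy sampling from mean-field equilibria}\label{sec:upper}

Section~\ref{ssec:fors} recalls the rejection step. Section~\ref{ssec:estimator} constructs the estimator that it needs, given a rough proposal. Sections~\ref{ssec:pairwise} and~\ref{ssec:network} give the resulting guarantees for our three models.

\subsection{Background on first-order rejection sampling}\label{ssec:fors}

First-order rejection sampling (FORS) was introduced in \cite{CCDRa} and applied to stochastic oracles in \cite{CCDRb}. Let $q$ be a proposal, and suppose that for each $x$ we can generate i.i.d.\ variables $Z_1,Z_2,\ldots\in[-1,1]$ with mean $z(x)$. One round draws $x\sim q$ and $P\sim\mathsf{Poisson}(2)$, and accepts $x$ with probability $\prod_{i=1}^P\frac{1+Z_i}2$. Rounds are repeated until one accepts. Given $x$, the acceptance probability is $e^{z(x)-1}\ge e^{-2}$, which leads to the following guarantee.

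\begin{theorem}[{\cite[Theorem 3.1]{CCDRa}}]\label{thm:fors}
The output of FORS has law proportional to $e^{z}q$. With probability at least $1-\delta$, it uses $O(\log(2/\delta))$ proposals and variables $Z_i$.
\end{theorem}

\subsection{Estimating a self-consistent potential}\label{ssec:estimator}

Consider a pairwise field $u_\mu=\int W(\cdot,y)\,\mu(dy)$ and a proposal $q\propto\exp(-V-u_0)$ with $u_0$ explicit. Write $\pi=e^{-h}q$, so that $h=u_\pi-u_0+\mathrm{const}$. Let $K$ be the integral operator on $L^2(q)$ with the doubly centered kernel
\[
k(x,y)=\E\bigl[W(x,y)-W(X',y)-W(x,Y')+W(X',Y')\bigr],\qquad X',Y'\sim q\text{ independent}.
\]
Put $b=u_q-u_0-q(u_q-u_0)$ and $\psi(z)=e^{-z}-1+z$. Since $q(e^{-h}-1)=0$, we have $h-q(h)=b+K(e^{-h}-1)$ and $q(h)=q(\psi(h))$. Adding these identities gives
\begin{equation}\label{eq:semilinear}
(I+K)h=b+J\psi(h),
\end{equation}
where $J$ has kernel $j=k+1$. For independent $Y,X',Y'\sim q$, the coefficients have the unbiased estimates
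\begin{equation}\label{eq:oracle}
\begin{aligned}
\wh k(x)&=W(x,Y)-W(X',Y)-W(x,Y')+W(X',Y'),\qquad \wh\jmath=\wh k+1,\\
\wh b(x)&=W(x,Y)-W(X',Y)-u_0(x)+u_0(X').
\end{aligned}
\end{equation}
Networks lead to an equation of the same form on a larger space, so we solve \eqref{eq:semilinear} abstractly.

\begin{assumption}[Stable semilinear equation]\label{ass:core}
Let $(E,\nu)$ be a probability space, $p\ge4$ an integer, $A,B\ge1$ and $\gamma\in(0,1]$. Put $r=\gamma/(2000A^2)$.
\begin{enumerate}
\item[(a)] $K$ and $J$ are integral operators with kernels $k$ and $j$ relative to $\nu$. They satisfy $\|K\|_{2\to p},\|J\|_{2\to p}\le A$, and $\langle f,(I+K)f\rangle\ge\gamma\|f\|_2^2$ for all $f\in L^2(\nu)$.
\item[(b)] We can draw tuples $(Y,\wh k,\wh\jmath,\wh b)$, consisting of $Y\sim\nu$ and three random functions, such that $\E[\wh k\mid Y]=k(\cdot,Y)$, $\E[\wh\jmath\mid Y]=j(\cdot,Y)$, $\E\wh b=b$, and $\|\wh k\|_p,\|\wh\jmath\|_p,\|\wh b\|_p\le B$.
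\item[(c)] The nonlinearity acts by $\psi(f)(y)=\psi_y(f(y))$. For $|z|<1$ we have $\psi_y(z)=\sum_{l\ge2}c_l(y)z^l$, with known coefficients $|c_l(y)|\le1$.
\item[(d)] The function $h$ solves \eqref{eq:semilinear}, with $\|h\|_p\le r/(48A)$ and $\|\psi(h)\|_4\le1$.
\end{enumerate}
\end{assumption}

Let $\Clip$ denote projection onto $[-r,r]$. Algorithm~\ref{alg:est} uses the parameters
\[
\eta=\frac\gamma p\Bigl(\frac r{400AB}\Bigr)^2,\qquad N=\Bigl\lceil\frac{2p}{\eta\gamma}\Bigr\rceil=O\bigl(p^2A^6B^2\gamma^{-4}\bigr).
\]
Each $f_t$ is stored as a linear combination of the functions drawn so far. A call therefore makes $N$ draws and $O(N^2)$ evaluations of drawn functions. This count includes the evaluation of its output at the $N$ points needed by its caller.

\begin{algorithm}
\caption{$\Est(D)$}\label{alg:est}
\begin{algorithmic}
\STATE If $D=0$, return the zero function.
\STATE Draw $R\in\{0,2,3,\dots\}$ with $\PP(R=l)=4^{-l}$ for $l\ge2$.
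\STATE If $R=0$, set $\Psi=0$. Otherwise, obtain $g_1,\dots,g_R$ from independent calls to $\Est(D-1)$, and set $\Psi=4^R\,c_R\,g_1\cdots g_R$.
\STATE Set $f_0=0$.
\FOR{$t=0,\dots,N-1$}
\STATE Draw a fresh tuple $(Y_t,\wh k_t,\wh\jmath_t,\wh b_t)$.
\STATE Set $f_{t+1}=(1-\eta)f_t+\eta\,\bigl[\wh b_t-\Clip(f_t(Y_t))\,\wh k_t+\Psi(Y_t)\,\wh\jmath_t\bigr]$.
\ENDFOR
\STATE Return $\Clip(f_N)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Bounded estimator with exponentially small bias]\label{thm:est}
Suppose that Assumption~\ref{ass:core} holds and $p\ge C\log(2AB/\gamma)$. The output $\wh h$ of $\Est(p)$ takes values in $[-r,r]$, and its mean $\bar h=\E\wh h$ satisfies
\[
\|\bar h-h\|_2+\|\psi(\bar h)-\psi(h)\|_2\le\frac{14A}\gamma\,2^{-p}.
\]
The probability that $m$ independent runs make more than $t$ calls in total is at most $2^m(3/4)^t$.
\end{theorem}

\begin{corollary}[Sampling from a rough proposal]\label{cor:local}
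In the setting of Theorem~\ref{thm:est}, suppose that $\R^d\subseteq E$ and that $q\le2\nu$ is a probability measure on $\R^d$. Suppose that on $\R^d$ we have $\pi=e^{-h}q$ and $\psi_y(z)=e^{-z}-1+z$. Run FORS with proposal $q$ and $Z_i=-\wh h_i(x)$, using a fresh run of $\Est(p)$ for each $Z_i$. The output law $\wh\pi$ satisfies $\TV(\wh\pi,\pi)\le28A\,2^{-p}/\gamma$. With probability at least $1-2^{-p}$, there are $O(p)$ proposals and $O(p)$ calls to $\Est$ in total.
\end{corollary}

\begin{remark}[Quality of the proposal]
Condition (d) asks for accuracy of order $\gamma/A^3$, while the output has error exponentially small in $p$. Global convexity is not used here. The corollary applies to any equilibrium for which a proposal satisfying Assumption~\ref{ass:core} is available.
\end{remark}

\begin{remark}[Origins of the ingredients]
Estimating a power series by products of independent recursive copies is the classical branching method \cite{McK75,HOTTW19}. Used directly, it requires small data or a short time horizon. Applying Monte Carlo to the residual of an approximate solution goes back to Halton \cite{Hal62}. Bach and Moulines \cite{BM13} linearize around a fixed point in order to avoid the bias of constant-step stochastic approximation. Algorithm~\ref{alg:est} combines these devices so that only the second-order terms branch.
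\end{remark}

\subsection{Pairwise interactions}\label{ssec:pairwise}

It remains to find the proposal and to verify stability. We take $q=\BR(\wh\mu)$, where $\wh\mu$ is the empirical measure produced by a low-accuracy particle method.

\begin{theorem}[Convex potentials]\label{thm:convex}
Suppose that Assumption~\ref{ass:convex} holds and $\delta\in(0,\frac12)$. There is an algorithm whose output law satisfies $\TV(\wh\pi,\pi)\le\delta$ and which makes at most $\kappa^{O(1)}d^2\,\polylog(d/\delta)$ queries to $\nabla V$, $w$ and $\nabla w$.
\end{theorem}

The proof gives $\wt O(\kappa^{24}d^2)$, and we have not optimized the power of $\kappa$. In this model the kernel is unbounded and $K$ can have negative spectrum. Stability, with $\gamma\asymp1/\kappa$, comes from Bochner's formula.

\begin{theorem}[Monotone kernels]\label{thm:monotone}
Suppose that Assumption~\ref{ass:monotone} holds and $\delta\in(0,\frac12)$. There are $Q=\poly(L,\log(1/\delta))$ and an algorithm with $\TV(\wh\pi,\pi)\le\delta$ that uses at most $Q$ evaluations of $W$ and at most $Q$ samples from best responses to empirical measures with at most $Q$ atoms.
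\end{theorem}

\begin{remark}[Gradient complexity]\label{rem:lsi}
Suppose that every $V+u_\mu$ has a $\beta$-Lipschitz gradient and that every $\BR(\mu)$ has log-Sobolev constant at most $\CLSI$, as in \cite{NWS22,Chi22}. Suppose also that we have an initial law with $\log(1+\chi^2)\le\Delta$ relative to the measure proportional to $e^{-V}$. The same law satisfies this bound with $\Delta+2L$ relative to every best response. Applying Lemma~\ref{lem:inner} with accuracy $\delta/Q$ gives error $2\delta$ with a total of $\wt O(\poly(L)\,\CLSI\,\beta\sqrt d)$ value and gradient queries.
\end{remark}

\subsection{Application: two-layer networks}\label{ssec:network}

For a loss that is not quadratic, the field is nonlinear in $\mu$. We handle this by treating the prediction errors as additional unknowns in \eqref{eq:semilinear}.

\begin{theorem}\label{thm:network}
The conclusion of Theorem~\ref{thm:monotone} holds under Assumption~\ref{ass:network}, with evaluations of $(\phi_1,\dots,\phi_S)$ in place of evaluations of $W$. The bound $Q$ depends on neither $d$ nor $S$.
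\end{theorem}

Remark~\ref{rem:lsi} applies here as well. Thus a neuron of the optimal infinite-width network can be sampled to error $\delta$ by a computation that only forms networks of width $\poly(L,\log(1/\delta))$.

\section{Lower bound: finite smoothness of the loss is not enough}\label{sec:lower}

Analyses of mean-field Langevin dynamics usually control only a few derivatives of the loss. Under such assumptions there is no high-accuracy sampler, even for one data point. The argument is in the spirit of the relation between smoothness and running time for Bernoulli factories \cite{NP05,HNP11}.

\begin{proposition}\label{prop:lower}
Fix integers $l>s\ge1$. There is $c=c(s,l)>0$ such that for each $\delta\in(0,c)$ there exist
\begin{itemize}
\item a dimension $d=O(\log(1/\delta))$,
\item a convex loss $\ell$ whose derivatives of orders $1,\dots,s+1$ are bounded by $1/c$ on $[-1,1]$, and
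\item a family of smooth features $\phi:\R^d\to[-1,1]$ whose first two derivatives are bounded by $\poly(d)$,
\end{itemize}
with the following property. Let $V(x)=|x|^2/2$ and $u_\mu=\ell'(\mu(\phi))\,\phi$. If an algorithm makes at most $n$ queries to $(\phi,\nabla\phi)$ and achieves $\TV(\wh\pi,\pi)\le\delta$ for every $\phi$ in the family, then $n\ge c\,\delta^{-2/s+2/l}$.
\end{proposition}

The fields in this family are bounded by $2$, so all best responses have log-Sobolev constant $O(1)$ by bounded perturbation.

\begin{remark}[Sampling versus estimation]\label{rem:estimation}
Take the same features with $\ell(z)=z^2/2$. Then $u_\pi=\pi(\phi)\,\phi$, and estimating $\pi(\phi)$ within $\delta$ with probability $2/3$ requires $\Omega(\delta^{-2})$ queries (Appendix~\ref{app:lower}). By Remark~\ref{rem:lsi}, sampling from $\pi$ requires only $\polylog(1/\delta)$.
\end{remark}

\section{Conclusion}

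The polynomial dependence on accuracy in mean-field sampling can be removed for convex potentials, bounded monotone kernels, and networks with analytic losses, at any interaction strength. For losses of finite smoothness it cannot. We leave open the optimal dependence on $\kappa$, $L$ and $d$, exact sampling at polynomial expected cost, and singular interactions such as the Coulomb kernel.

\begin{thebibliography}{99}\small
\bibitem{AC24} J.~Altschuler and S.~Chewi. Faster high-accuracy log-concave sampling via algorithmic warm starts. \emph{J. ACM}, 2024.
\bibitem{AL26} M.~Arnese and D.~Lacker. Sharp propagation of chaos for mean field Langevin dynamics, control, and games. arXiv:2603.10988, 2026.
\bibitem{BM13} F.~Bach and E.~Moulines. Non-strongly-convex smooth stochastic approximation with convergence rate $O(1/n)$. \emph{NeurIPS}, 2013.
\bibitem{Caf00} L.~Caffarelli. Monotonicity properties of optimal transportation and the FKG and related inequalities. \emph{Comm. Math. Phys.}, 2000.
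\bibitem{CMV03} J.~Carrillo, R.~McCann, and C.~Villani. Kinetic equilibration rates for granular media and related equations. \emph{Rev. Mat. Iberoam.}, 2003.
\bibitem{CST22} J.-F.~Chassagneux, {\L}.~Szpruch, and A.~Tse. Weak quantitative propagation of chaos via differential calculus on the space of measures. \emph{Ann. Appl. Probab.}, 2022.
\bibitem{CCDRa} F.~Chen, S.~Chewi, C.~Daskalakis, and A.~Rakhlin. High-accuracy sampling for diffusion models and log-concave distributions. arXiv:2602.01338, 2026.
\bibitem{CCDRb} F.~Chen, S.~Chewi, C.~Daskalakis, and A.~Rakhlin. High-accuracy log-concave sampling with stochastic queries. arXiv:2602.14342, 2026.
\bibitem{CRW22} F.~Chen, Z.~Ren, and S.~Wang. Uniform-in-time propagation of chaos for mean field Langevin dynamics. arXiv:2212.03050, 2022.
\bibitem{CRW23} F.~Chen, Z.~Ren, and S.~Wang. Entropic fictitious play for mean field optimization problem. \emph{JMLR}, 2023.
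\bibitem{CKBOM26} Z.~Chen, H.~Kanagawa, F.-X.~Briol, C.~Oates, and L.~Mackey. Thinned mean field Langevin dynamics. arXiv:2605.28589, 2026.
\bibitem{Chi22} L.~Chizat. Mean-field Langevin dynamics: exponential convergence and annealing. \emph{TMLR}, 2022.
\bibitem{CFM04} D.~Cordero-Erausquin, M.~Fradelizi, and B.~Maurey. The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. \emph{J. Funct. Anal.}, 2004.
\bibitem{DJMRB20} C.~Domingo-Enrich, S.~Jelassi, A.~Mensch, G.~Rotskoff, and J.~Bruna. A mean-field analysis of two-player zero-sum games. \emph{NeurIPS}, 2020.
\bibitem{FYC23} J.~Fan, B.~Yuan, and Y.~Chen. Improved dimension dependence of a proximal algorithm for sampling. \emph{COLT}, 2023.
\bibitem{Bias26} Finite-particle bias correction for entropy-regularised mean-field optimisation. Preprint, arXiv:2612.13331, 2026.
\bibitem{Hal62} J.~Halton. Sequential Monte Carlo. \emph{Proc. Cambridge Philos. Soc.}, 1962.
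\bibitem{HOTTW19} P.~Henry-Labord\`ere, N.~Oudjane, X.~Tan, N.~Touzi, and X.~Warin. Branching diffusion representation of semilinear PDEs and Monte Carlo approximation. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 2019.
\bibitem{HS09} J.~Hofbauer and W.~Sandholm. Stable games and their dynamics. \emph{J. Econom. Theory}, 2009.
\bibitem{HNP11} O.~Holtz, F.~Nazarov, and Y.~Peres. New coins from old, smoothly. \emph{Constr. Approx.}, 2011.
\bibitem{JLL20} S.~Jin, L.~Li, and J.-G.~Liu. Random batch methods (RBM) for interacting particle systems. \emph{J. Comput. Phys.}, 2020.
\bibitem{KZCEL24} Y.~Kook, M.~Zhang, S.~Chewi, M.~Erdogdu, and M.~Li. Sampling from the mean-field stationary distribution. \emph{COLT}, 2024.
\bibitem{Lac22} D.~Lacker. Quantitative approximate independence for continuous mean field Gibbs measures. \emph{Electron. J. Probab.}, 2022.
\bibitem{Mal01} F.~Malrieu. Logarithmic Sobolev inequalities for some nonlinear PDE's. \emph{Stochastic Process. Appl.}, 2001.
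\bibitem{McK75} H.~McKean. Application of Brownian motion to the equation of Kolmogorov--Petrovskii--Piskunov. \emph{Comm. Pure Appl. Math.}, 1975.
\bibitem{MMN18} S.~Mei, A.~Montanari, and P.-M.~Nguyen. A mean field view of the landscape of two-layer neural networks. \emph{PNAS}, 2018.
\bibitem{NP05} \c{S}.~Nacu and Y.~Peres. Fast simulation of new coins from old. \emph{Ann. Appl. Probab.}, 2005.
\bibitem{Nit24} A.~Nitanda. Improved particle approximation error for mean field neural networks. \emph{NeurIPS}, 2024.
\bibitem{NWS22} A.~Nitanda, D.~Wu, and T.~Suzuki. Convex analysis of the mean field Langevin dynamics. \emph{AISTATS}, 2022.
\bibitem{Pis86} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, 1986.
\bibitem{RX16} \'E.~Ricard and Q.~Xu. A noncommutative martingale convexity inequality. \emph{Ann. Probab.}, 2016.
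\bibitem{SWN23} T.~Suzuki, D.~Wu, and A.~Nitanda. Convergence of mean-field Langevin dynamics: time-space discretization, stochastic gradient, and variance reduction. \emph{NeurIPS}, 2023.
\end{thebibliography}

\appendix

\section{Technical tools}

\begin{lemma}[\cite{RX16}]\label{lem:mart}
Let $p\ge2$, and let $Z,\xi$ be random vectors in a Euclidean space with $\E[\xi\mid Z]=0$. Then $\|Z+\xi\|_{L^p}^2\le\|Z\|_{L^p}^2+(p-1)\|\xi\|_{L^p}^2$.
\end{lemma}

\begin{lemma}\label{lem:slc}
Let $\nu$ be $1$-strongly log-concave, and let $f$ be locally Lipschitz and integrable. For $\lambda\ge2$,
\[
\|f-\nu(f)\|_{L^\lambda(\nu)}\le2\sqrt\lambda\,\|\nabla f\|_{L^\lambda(\nu)},\qquad \nu\bigl(\cosh(f-\nu(f))\bigr)\le\nu\bigl(e^{2|\nabla f|^2}\bigr).
\]
\end{lemma}
\begin{proof}
For standard Gaussian $X$ and convex $F$, the Maurey--Pisier inequality \cite{Pis86} gives $\E F(f(X)-\E f(X))\le\E F(2|\nabla f(X)|\,Z)$, with $Z\sim\mathsf N(0,1)$ independent of $X$. By \cite{Caf00}, $\nu$ is the image of the standard Gaussian under a $1$-Lipschitz map. Since $a\mapsto\E F(aZ)$ is nondecreasing on $[0,\infty)$, the inequality also holds for $X\sim\nu$. Take $F=|\cdot|^\lambda$ and $F=\cosh$.
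\end{proof}

We measure the quality of a proposal in the Orlicz norm $\|f\|_{\exp,\mu}=\inf\{t>0:\mu(e^{|f|/t})\le2\}$. It satisfies $\|f\|_{L^\lambda(\mu)}\le2\lambda\|f\|_{\exp,\mu}$ for $\lambda\ge1$.

\begin{lemma}\label{lem:exp}
Let $\mu$ be a probability measure.
\begin{enumerate}
\item[(i)] If a random function $g$ satisfies $\E e^{|g(x)|/t}\le2$ for every $x$, then for $p\ge1$ we have $\|g\|_{\exp,\mu}\le pt$ with probability at least $1-2^{1-p}$.
\item[(ii)] Suppose that $\|v\|_{\exp,\mu}\le\eps\le1/128$. Let $q\propto e^{-v}\mu$ and $h=\log(dq/d\mu)$. Then $\|h\|_{L^\lambda(q)}\le8\lambda\eps$ for $\lambda\ge1$, and $\|e^{|h|}-1\|_{L^4(q)}\le128\eps$. In particular, $\|e^{-h}-1+h\|_{L^4(q)}\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Fubini's theorem and Markov's inequality, $\mu(e^{|g|/t})\le2^p$ with the stated probability. Jensen's inequality then gives $\mu(e^{|g|/(pt)})\le2$.

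(ii) Jensen's inequality gives $\mu(e^{\pm v})\le2^\eps$, and hence $|\log\mu(e^{-v})|\le\eps\log2$. Therefore $q(e^{|h|/(2\eps)})\le\mu(e^{|h|/\eps})\le4$, so $\|h\|_{\exp,q}\le4\eps$. This proves the first bound. The second follows from $e^{|h|}-1\le|h|e^{|h|}$, H\"older's inequality and $\|e^{|h|}\|_{L^8(q)}\le2$. For the last, use $0\le e^{-h}-1+h\le e^{|h|}-1$.
\end{proof}

\section{Proofs from Section~\ref{sec:upper}}

\subsection{Proof of Theorem~\ref{thm:est}}

The lower bound on $p$ ensures that $N2^{-p}\le r^2$.

\paragraph{The linear part.}
Let $M=I-\eta(I+K)$ and $\varrho=1-\eta\gamma/2$. Since $\eta(1+A)^2\le\gamma$, condition (a) gives $\|Mf\|_2^2\le(1-\eta\gamma)\|f\|_2^2$, so $\|M\|_{2\to2}\le\varrho$. We also have
\[
M^t=(1-\eta)^tI-\eta K\sum_{i<t}(1-\eta)^{t-1-i}M^i,\qquad \eta\sum_{i<t}(1-\eta)^{t-1-i}\varrho^i\le2\varrho^t .
\]
It follows that
\begin{equation}\label{eq:semigroup}
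\|M^t\|_{p\to p}\le3A\varrho^t,\qquad \eta\sum_{t\ge0}\varrho^t=\frac2\gamma,\qquad \varrho^N\le e^{-p}.
\end{equation}

\paragraph{The nonlinear part.}
On $[-r,r]$, each $\psi_y$ is bounded by $2r^2$ and is $4r$-Lipschitz. By (d), $\nu(|h|>r)\le16^{-p}$. H\"older's inequality then gives $\|\psi(h)-\psi(\Clip\,h)\|_2\le2\cdot2^{-p}$. Hence $\|\psi(h)\|_2\le4r^2$, and every deterministic $g$ with $|g|\le r$ satisfies
\begin{equation}\label{eq:psi}
\|\psi(g)-\psi(h)\|_2\le4r\|g-h\|_2+2\cdot2^{-p}.
\end{equation}
Let $\bar h_D$ be the mean output of $\Est(D)$, and fix a call with $D\ge1$. The functions $g_i$ are independent and bounded by $r$, so
\begin{equation}\label{eq:Psi}
|\Psi|\le16r^2,\qquad \E\Psi=\sum_{l\ge2}c_l\,\bar h_{D-1}^{\,l}=\psi(\bar h_{D-1}).
\end{equation}

\paragraph{Size of the iterates.}
Let $\xi_t$ be the bracket in the update of $f_t$, minus its conditional mean given $\Psi$ and the earlier tuples. That mean is $b-K\,\Clip(f_t)+J\Psi$. By (b), $\|\xi_t\|_p\le6B$. Write $o_t=f_t-\Clip(f_t)$. Substituting $b=(I+K)h-J\psi(h)$ in the update and iterating gives
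\begin{equation}\label{eq:duhamel}
f_t=h-M^th+\eta\sum_{i<t}M^{t-1-i}\bigl[J(\Psi-\psi(h))+Ko_i+\xi_i\bigr].
\end{equation}
Define $\wt f_t$ by the same formula, with the same $\xi_i$, but with $o_i$ replaced by $\wt o_i=o_i\,\mathbf 1\{\|o_i\|_{L^2(\nu)}\le r^2\}$.

We bound $\wt f_t$ using \eqref{eq:semigroup}. Surely, $\|J(\Psi-\psi(h))+K\wt o_i\|_{L^p(\nu)}\le21Ar^2$. For fixed $t$ and an independent point $x\sim\nu$, the variables $(M^{t-1-i}\xi_i)(x)$ are martingale differences in $i$, so Lemma~\ref{lem:mart} applies to their sum. We obtain
\[
\|\wt f_t\|_p\le4A\|h\|_p+\frac{126A^2r^2}\gamma+18AB\sqrt{\frac{2p\eta}\gamma}\le\frac r4,
\]
because each of the three terms is at most $r/12$. Consequently
\begin{equation}\label{eq:overshoot}
\|\wt f_t-\Clip(\wt f_t)\|_2^2\le r^{2-p}\,\|\wt f_t\|_p^p\le r^24^{-p}.
\end{equation}

Let $\mathcal B$ be the event that $\|o_t\|_{L^2(\nu)}>r^2$ for some $t<N$. At the first such $t$ we have $f_t=\wt f_t$. By \eqref{eq:overshoot} and Markov's inequality, $\PP(\mathcal B)\le N4^{-p}/r^2\le2^{-p}$. Outside $\mathcal B$ we have $f_t=\wt f_t$ for all $t\le N$. Therefore, for $i<N$,
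\begin{equation}\label{eq:cliperror}
\E\|\wt o_i\|_{L^2(\nu)}\le2r\,2^{-p},\qquad \|\bar h_D-\E\wt f_N\|_2\le2r\,\PP(\mathcal B)+r2^{-p}\le3r\,2^{-p}.
\end{equation}

\paragraph{Bias.}
Put $e_D=\|\bar h_D-h\|_2$. Take expectations in the definition of $\wt f_N$, which removes the terms $\xi_i$. Using $\|M\|_{2\to2}\le\varrho$ with \eqref{eq:psi}, \eqref{eq:Psi} and \eqref{eq:cliperror}, we find
\[
e_D\le3r2^{-p}+re^{-p}+\frac{2A}\gamma\bigl(4re_{D-1}+(2+2r)2^{-p}\bigr)\le\frac{e_{D-1}}2+\frac{5A}\gamma2^{-p}.
\]
Since $e_0\le r$, this gives $e_p\le11A2^{-p}/\gamma$. One more use of \eqref{eq:psi} proves the stated bound.

\paragraph{Number of calls.}
The calls are dominated by a Galton--Watson forest with $m$ roots and offspring variable $R$, and $\E2^R\le3/2$. If the forest has more than $t$ vertices, then its first $t$ vertices in breadth-first order have more than $t-m$ children in total. By Markov's inequality, this has probability at most $2^{m-t}(3/2)^t$. \qed

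\subsection{Proof of Corollary~\ref{cor:local}}

By Theorem~\ref{thm:fors}, $\wh\pi\propto e^{-\bar h}q$. Normalizing a nonnegative density at most doubles its $L^1$ distance to a probability density. Since $e^{-z}=1-z+\psi(z)$ and $q\le2\nu$,
\[
\TV(\wh\pi,\pi)\le q\bigl(|e^{-\bar h}-e^{-h}|\bigr)\le2\|\bar h-h\|_2+2\|\psi(\bar h)-\psi(h)\|_2 .
\]
The error and cost bounds now follow from Theorems~\ref{thm:fors} and~\ref{thm:est}. \qed

\subsection{Proof of Theorem~\ref{thm:convex}}

After translating and rescaling, $\nabla V(0)=0$, $\alpha=1$ and $\beta=\kappa$. Note that $\nabla w(0)=0$. The potential $U=V+w*\pi$ satisfies $I\preceq\nabla^2U\preceq2\kappa I$. Integration by parts and the evenness of $w$ give
\[
d=\int\langle x,\nabla V(x)\rangle\,\pi(dx)+\frac12\iint\langle x-y,\nabla w(x-y)\rangle\,\pi(dx)\,\pi(dy)\ge\pi(|x|^2).
\]
By Lemma~\ref{lem:slc}, $\|x\|_{L^p(\pi)}\le\Lambda:=3\sqrt{pd}$.

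The proposal comes from a random batch method \cite{JLL20}, which we analyze by the usual synchronous coupling \cite{Mal01}.

\begin{lemma}[Proposal]\label{lem:warm-convex}
Let $p\ge4$, $\eps\in(0,1)$ and $n=\lceil C\kappa^4p^2d/\eps^2\rceil$. With $O(n^2\log n)$ gradient queries we can generate points $X^1,\dots,X^n$ with the following property. Put $u_0=\frac1n\sum_iw(\cdot-X^i)$ and $v=u_0-w*\pi$. With probability at least $1-(n+3)2^{-p}$,
\[
\|v-\pi(v)\|_{\exp,\pi}\le\eps,\qquad \max_i|X^i|\lesssim\kappa p\sqrt d .
\]
\end{lemma}

\begin{proof}
For independent $Y^1,\dots,Y^n\sim\pi$ and fixed $x$, let $G(x)=\frac1n\sum_i[\nabla w(x-Y^i)-\nabla w*\pi(x)]$. As a function of $(Y^i)_i$, the norm $|G(x)|$ is $\kappa/\sqrt n$-Lipschitz, and its mean is at most $\kappa\sqrt{d/n}$. Lemma~\ref{lem:slc} gives
\begin{equation}\label{eq:G}
\|G(x)\|_{L^\lambda}\le3\kappa\sqrt{\lambda d/n}\qquad\text{for all }\lambda\ge2 .
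\end{equation}
The same bound holds if one summand is omitted.

Start from $X_0^i=0$. At step $t$, draw a fresh shift $I_t$ uniformly from $\mathbb Z/n\mathbb Z$, and set
\[
X^i_{t+1}=X^i_t-\frac1n\bigl[\nabla V(X_t^i)+\nabla w(X_t^i-X_t^{i+I_t})\bigr]+\sqrt2\,\bigl(B^i_{(t+1)/n}-B^i_{t/n}\bigr),
\]
where the $B^i$ are independent Brownian motions. Output the points at step $T=\lceil2n\log n\rceil$.

On $(\R^d)^n$ use the norm $|x|_n^2=\frac1n\sum_i|x^i|^2$. Averaged over $I_t$, the bracket is the gradient of
\[
H(x)=\sum_iV(x^i)+\frac1{2n}\sum_{i,i'}w(x^i-x^{i'}),\qquad I\preceq\nabla^2H\preceq2\kappa I .
\]
The map $x\mapsto x-\nabla H(x)/n$ is thus $(1-1/n)$-Lipschitz. Since shifts preserve $|\cdot|_n$, the bracket differs from $\nabla H(X_t)$ by at most $4\kappa|X_t|_n$ in this norm.

Let $\bar X^i$ be independent stationary solutions of $d\bar X^i=-\nabla U(\bar X^i)\,ds+\sqrt2\,dB^i$, independent of the shifts, and put $Y_t=\bar X_{t/n}$. Then $Y_{t+1}=Y_t-\nabla H(Y_t)/n+\sqrt2(B_{(t+1)/n}-B_{t/n})+\zeta_t/n$, where
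\[
\zeta_t^i=\frac1n\sum_{i'}\bigl[\nabla w(Y^i_t-Y_t^{i'})-\nabla w*\pi(Y_t^i)\bigr]+n\int_{t/n}^{(t+1)/n}\bigl[\nabla U(Y_t^i)-\nabla U(\bar X^i_s)\bigr]\,ds .
\]
Both terms have $L^p$ norm $O(\kappa\Lambda/\sqrt n)$. For the first, condition on $Y_t^i$, apply \eqref{eq:G} to the summands $i'\ne i$, and bound the remaining summand by $2\kappa\Lambda/n$. For the second, use $\|\bar X_s^i-Y_t^i\|_{L^p}\le3\kappa\Lambda/n+\Lambda\sqrt{2/n}$ and $n\ge\kappa^2$.

Let $a_t$ be the $L^p$ norm of $|X_t-Y_t|_n$. Apply Lemma~\ref{lem:mart} to the randomness of $I_t$. Since $n\ge64p\kappa^2$,
\[
a_{t+1}^2\le\Bigl(\bigl(1-\tfrac1n\bigr)a_t+\frac{C\kappa\Lambda}{n^{3/2}}\Bigr)^2+\frac{16p\kappa^2}{n^2}(a_t+\Lambda)^2\le\Bigl(1-\frac1{2n}\Bigr)a_t^2+\frac{Cp\kappa^2\Lambda^2}{n^2}.
\]
As $a_0\le\Lambda$, we get $a_T\lesssim\kappa p\sqrt{d/n}$. By Markov's inequality, except with probability $(n+1)2^{-p}$, we have $|X_T-Y_T|_n\le2a_T$ and $\max_i|Y_T^i|\le2\Lambda$. Then $\max_i|X_T^i|\le2\Lambda+2\sqrt n\,a_T$, which is the second claim.

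For the first claim, form $G$ from the points $Y_T^i$, so that $|\nabla v|\le\kappa|X_T-Y_T|_n+|G|$. By \eqref{eq:G}, $\E\exp(cn|G(x)|^2/(\kappa^2d))\le2$ for every $x$. Lemma~\ref{lem:exp}(i) shows that, except with a further probability $2^{1-p}$,
\[
\bigl\||\nabla v|^2\bigr\|_{\exp,\pi}\le\theta^2,\qquad \theta=O\bigl(\kappa^2p\sqrt{d/n}\bigr).
\]
The second inequality of Lemma~\ref{lem:slc}, applied to $v/(2\theta)$, gives $\pi(e^{|v-\pi(v)|/(2\theta)})\le4$. Hence $\|v-\pi(v)\|_{\exp,\pi}\le4\theta\le\eps$.
\end{proof}

\begin{lemma}[Stability at the equilibrium]\label{lem:bochner}
For every $f\in L^2(\pi)$ with $\pi(f)=0$,
\[
\iint w(x-y)f(x)f(y)\,\pi(dx)\,\pi(dy)\ge-\frac\kappa{1+\kappa}\,\pi(f^2).
\]
\end{lemma}

\begin{proof}
Both sides are continuous in $L^2(\pi)$. The functions $f=\Delta g-\langle\nabla U,\nabla g\rangle$ with $g\in C_c^\infty$ are dense among centered functions \cite{CFM04}, so it suffices to treat these. Put $\Sigma=\pi(\langle\nabla g,(\nabla^2w*\pi)\nabla g\rangle)$. Integrating by parts in $x$ and $y$, the left side becomes
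\[
-\iint\langle\nabla g(x),\nabla^2w(x-y)\nabla g(y)\rangle\,\pi(dx)\,\pi(dy)\ge-\Sigma,
\]
because $\nabla^2w$ is even and positive semidefinite. Bochner's formula gives
\[
\pi(f^2)=\pi\bigl(\|\nabla^2g\|_{\mathsf{HS}}^2+\langle\nabla g,\nabla^2U\,\nabla g\rangle\bigr)\ge\pi(|\nabla g|^2)+\Sigma\ge(1+1/\kappa)\,\Sigma.\qedhere
\]
\end{proof}

We now prove the theorem. Set
\[
p=\lceil C\log(2\kappa d/\delta)\rceil,\qquad A=9\kappa\sqrt p,\qquad \gamma=\frac1{4\kappa},\qquad \eps=\frac{c\gamma}{pA^3}.
\]
Condition on points for which the conclusions of Lemma~\ref{lem:warm-convex} hold. Let $\nu=q\propto\exp(-V-u_0)$, which is $1$-strongly log-concave. We verify Assumption~\ref{ass:core} for \eqref{eq:semilinear} and \eqref{eq:oracle}, with $W(x,y)=w(x-y)$. Condition (c) is clear. Condition (d) follows from Lemma~\ref{lem:exp}(ii), since $q\propto e^{-v}\pi$.

\paragraph{Operator norms.}
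We have $\nabla_xk(x,y)=\nabla w(x-y)-\nabla w*q(x)$. Its inner product with a unit vector is a centered $\kappa$-Lipschitz function of $y$, which has $L^4(q)$ norm at most $4\kappa$ by Lemma~\ref{lem:slc}. Thus $|\nabla Kf|\le4\kappa\|f\|_{4/3}$. As $Kf$ is centered, the same lemma gives
\begin{equation}\label{eq:Knorm}
\|Kf\|_\lambda\le8\kappa\sqrt\lambda\,\|f\|_{4/3}\qquad(\lambda\ge2).
\end{equation}
In particular $\|K\|_{2\to p},\|J\|_{2\to p}\le A$.

\paragraph{Stability at the proposal.}
Let $\|f\|_2=1$ and $g=fe^{h/2}$, so that $\pi(g^2)=1$. We have $(g-\pi(g))\,\pi=\wt f\,q$, where $\wt f=fe^{-h/2}-\pi(g)e^{-h}$. This signed measure has mass zero, so Lemma~\ref{lem:bochner} gives $\langle\wt f,K\wt f\rangle\ge-\kappa/(1+\kappa)$. By H\"older's inequality and Lemma~\ref{lem:exp}(ii), $\|\wt f-f+\pi(g)\|_{4/3}\le256\eps$. The operator $K$ is symmetric and annihilates constants. Hence \eqref{eq:Knorm} with $\lambda=4$ yields
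\[
\langle f,(I+K)f\rangle\ge\frac1{1+\kappa}-C\kappa\eps\ge\gamma .
\]
This completes (a).

\paragraph{Moments.}
We have $|\nabla_xk(x,y)|\le\kappa\int|y-y'|\,q(dy')$. The integral is $1$-Lipschitz in $y$ and has mean $O(\sqrt d)$. Applying Lemma~\ref{lem:slc} in $x$ and then in $y$ gives $\|k\|_{L^p(q\otimes q)}\lesssim\kappa p\sqrt d$. By \eqref{eq:semilinear} and (d), $\|b\|_p\le3A$. The estimates \eqref{eq:oracle} can be rewritten as
\[
\wh k(x)=k(x,Y)-k(X',Y)-k(x,Y')+k(X',Y'),\qquad \wh b(x)=k(x,Y)-k(X',Y)+b(x)-b(X').
\]
So (b) holds with $B=C\kappa p\sqrt d$.

\paragraph{Cost and error.}
Corollary~\ref{cor:local} now applies, and both $n$ and $N$ are $\wt O(\kappa^{12}d)$. In each $f_t$ we collect the multiples of $u_0$ into one term. A call to $\Est$ then costs $O(N(N+n))$ evaluations of $w$ and $3N$ samples from $q$.

We generate these samples by Lemma~\ref{lem:inner}, with the stochastic gradient $\nabla V(x)+\nabla w(x-X^i)$ for uniform $i$. Its error is at most $\sigma=2\kappa\max_i|X^i|\lesssim\kappa^2p\sqrt d$. Since $|\nabla(V+u_0)(0)|\le\sigma$, the initial law $\mathsf N(0,I/(4\kappa))$ has density at most $(4\kappa)^{d/2}e^{\sigma^2}$ relative to $q$. A sample with error $2^{-p}$ therefore costs $\wt O(\kappa^4d)$ queries. The total is $\wt O(\kappa^{24}d^2)$, and we stop and output $0$ if this budget is exceeded.

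There are four sources of error: a bad proposal, the error in Corollary~\ref{cor:local}, exceeding the budget, and the inexactness of $O(pN)$ samples from $q$. Each is at most $\poly(\kappa,d,p)\,2^{-p}$, so their sum is at most $\delta$. \qed

\subsection{Proof of Theorem~\ref{thm:monotone}}

The proposal comes from a sampled form of entropic fictitious play \cite{CRW23}. The Lyapunov function below is the one used for perturbed best responses in monotone games \cite{HS09}. Under Assumption~\ref{ass:network}, let $\rho$ denote the uniform law on $[S]=\{1,\dots,S\}$.

\begin{lemma}[Proposal]\label{lem:warm-monotone}
Suppose that Assumption~\ref{ass:monotone} or~\ref{ass:network} holds. Let $p\ge4$ and $\eps\in(0,1)$. Using $\poly(L,p,1/\eps)$ samples from best responses to empirical measures of that size, we can generate an empirical measure $\wh\mu$ such that, with probability at least $1-\poly(L/\eps)\,2^{-p}$,
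\[
\|u_{\wh\mu}-u_\pi\|_{\exp,\pi}\le\eps,\qquad\text{and under Assumption~\ref{ass:network} also}\quad\|m_{\wh\mu}-m_\pi\|_{\exp,\rho}\le\eps/L .
\]
\end{lemma}

\begin{proof}
Put $a=c\eps^2/L^4$, $\theta=c\eps^2/L^3$, $n=\lceil C(pL/\theta)^2\rceil$ and $T=\lceil a^{-1}\log a^{-1}\rceil$. Let $\mu_0$ be the best response to a point mass. Given $\mu_t$, let $\wh\mu_t$ be the empirical measure of $n$ fresh samples from $\mu_t$, and set
\[
\mu_{t+1}=(1-a)\mu_t+a\,\BR(\wh\mu_t).
\]
Each $\mu_t$ is an explicit mixture of best responses, so it can be sampled. The output is $\wh\mu=\wh\mu_T$.

Condition on $\mu_t$. Hoeffding's inequality gives $\E\exp(c\sqrt n\,|u_{\wh\mu_t}(x)-u_{\mu_t}(x)|/L)\le2$ for every $x$. In the network case this uses $|u_{\wh\mu_t}-u_{\mu_t}|\le L\rho(|m_{\wh\mu_t}-m_{\mu_t}|)$ and Jensen's inequality. By Lemma~\ref{lem:exp}(i), with the stated probability we have
\[
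\|u_{\wh\mu_t}-u_{\mu_t}\|_{\exp,\BR(\mu_t)}\le\theta\quad(t<T),\qquad \|u_{\wh\mu_T}-u_{\mu_T}\|_{\exp,\pi}\le\theta,
\]
and for networks also $\|m_{\wh\mu_T}-m_{\mu_T}\|_{\exp,\rho}\le\theta/L$. We work on this event. For $t<T$, Lemma~\ref{lem:exp}(ii) gives
\begin{equation}\label{eq:br}
\KL{\BR(\wh\mu_t)}{\BR(\mu_t)}\le8\theta,\qquad \|\BR(\wh\mu_t)-\BR(\mu_t)\|_1\le128\theta .
\end{equation}

Let $\Gamma_t=\KL{\mu_t}{\BR(\mu_t)}$ and $v=u_{\mu_{t+1}}-u_{\mu_t}$. By \eqref{eq:field}, $\|v\|_\infty\le2aL$. Convexity of the KL divergence, \eqref{eq:br} and Hoeffding's lemma give
\begin{align*}
\Gamma_{t+1}&=\KL{\mu_{t+1}}{\BR(\mu_t)}+\mu_{t+1}(v)+\log\int e^{-v}\,d\BR(\mu_t)\\
&\le(1-a)\Gamma_t+8a\theta+\int v\,d\bigl(\mu_{t+1}-\BR(\mu_t)\bigr)+2a^2L^2 .
\end{align*}
Now $\mu_{t+1}-\BR(\wh\mu_t)=-\frac{1-a}a(\mu_{t+1}-\mu_t)$. By monotonicity, $v$ has nonpositive integral against this signed measure. By \eqref{eq:br}, the integral in the last display is therefore at most $256aL\theta$. Since $\Gamma_0\le4L$, we conclude that $\Gamma_T\lesssim L\theta+aL^2$.

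Finally, for $\mu=\mu_T$, expanding the logarithms and using monotonicity gives
\[
\Gamma_T\ge\KL\mu{\BR(\mu)}-\KL\pi{\BR(\mu)}=\KL\mu\pi+\int(u_\mu-u_\pi)\,d(\mu-\pi)\ge\KL\mu\pi .
\]
For small enough $c$, Pinsker's inequality yields $\|\mu_T-\pi\|_1\le\eps/(4L)$. Hence $\|u_{\mu_T}-u_\pi\|_\infty\le\eps/4$, and for networks $\|m_{\mu_T}-m_\pi\|_\infty\le\eps/(4L)$. Both claims follow from the triangle inequality.
\end{proof}

To prove the theorem, take $p=\lceil C\log(2L/\delta)\rceil$ and $\eps=c/(pL^3)$. Condition on a successful outcome of Lemma~\ref{lem:warm-monotone}, and put $u_0=u_{\wh\mu}$ and $\nu=q=\BR(\wh\mu)$. The kernels $k,j$ and the estimates \eqref{eq:oracle} are bounded by $5L$, so we may take $A=B=5L$. For $f\in L^2(q)$ and $\sigma=(f-q(f))\,q$, we have $\langle f,Kf\rangle=\iint W\,d\sigma\,d\sigma\ge0$. Thus $\gamma=1$. Condition (d) follows from Lemma~\ref{lem:exp}(ii).

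Corollary~\ref{cor:local} applies with $N=\poly(L,p)$, and we stop if its budget is exceeded. The total error is at most $\poly(L,p)\,2^{-p}\le\delta$. \qed

\subsection{Proof of Theorem~\ref{thm:network}}

Choose $p$, $\eps$, $\wh\mu$ and $q=\BR(\wh\mu)$ as in the preceding proof. Put
\[
m_0=m_{\wh\mu},\qquad a_i=\ell_i''(m_0(i))\in[0,L],\qquad \omega_i=\sqrt{1+a_i}.
\]
We work on $E=\R^d\sqcup[S]$ with $\nu=\frac12(q+\rho)$, and write functions on $E$ as pairs. The unknown is
\[
h=(h_1,h_2)=\bigl(\log(dq/d\pi),\ \omega\,(m_\pi-m_0)\bigr).
\]
On $\R^d$ let $\psi_y(z)=e^{-z}-1+z$. For $i\in[S]$ let
\[
\psi_i(z)=L^{-1}\bigl[\ell_i'(m_0(i)+z/\omega_i)-\ell_i'(m_0(i))-a_iz/\omega_i\bigr].
\]
Cauchy's estimates and $\omega_i\ge1$ give condition (c). They also give $|\ell_i'''|\le2L$ on $[-1,1]$, so $|\psi(h_2)|\le|m_\pi-m_0|^2$. Condition (d) then follows from Lemmas~\ref{lem:warm-monotone} and~\ref{lem:exp}(ii), for $A=O(L)$ and $\gamma=1/2$.

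Define $\Phi:L^2(\rho)\to L^2(q)$ by $\Phi g=\frac1S\sum_ig(i)\,(\phi_i-q(\phi_i))$. Its Hilbert--Schmidt norm is at most $1$. Centering the identity $h_1=u_\pi-u_{\wh\mu}+\mathrm{const}$, and using $q(e^{-h_1}-1)=0$, we obtain
\begin{align*}
h_1&=\Phi\bigl(ah_2/\omega+L\psi(h_2)\bigr)+q(\psi(h_1)),\\
h_2&=\omega\,(m_q-m_0)+\omega\,\Phi^*\bigl(\psi(h_1)-h_1\bigr).
\end{align*}
This is \eqref{eq:semilinear} with
\[
Kf=\bigl(-\Phi(af_2/\omega),\ \omega\Phi^*f_1\bigr),\qquad Jf=\bigl(L\Phi f_2+q(f_1),\ \omega\Phi^*f_1\bigr),\qquad b=\bigl(0,\ \omega(m_q-m_0)\bigr).
\]
The function $b$ and the kernels of $K$ and $J$ relative to $\nu$ are bounded by $O(L)$. They are affine in the numbers $q(\phi_i)$ and are otherwise explicit. Replacing $q(\phi_i)$ by $\phi_i(X')$ for a fresh $X'\sim q$ gives unbiased estimates that are also bounded by $O(L)$. Hence $A,B=O(L)$. Finally, since $\omega^2-a=1$,
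\[
\langle f,Kf\rangle_{L^2(\nu)}=\tfrac12\langle f_1,\Phi(f_2/\omega)\rangle_{L^2(q)}\ge-\tfrac12\|f_1\|_{L^2(q)}\|f_2\|_{L^2(\rho)}\ge-\tfrac12\|f\|_{L^2(\nu)}^2 .
\]
Assumption~\ref{ass:core} thus holds with $\gamma=1/2$. Corollary~\ref{cor:local} completes the proof as before. \qed

\section{Proofs from Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Proposition~\ref{prop:lower}}

Constants in this proof may depend on $s$ and $l$, but not on $d$ or $\delta$.

\paragraph{The features.}
Let $d=D+1$ and write $x=(x_0,\dots,x_D)$. Fix a smooth even function $\chi_0:\R\to[0,1]$ that vanishes on $[-\frac14,\frac14]$ and equals $1$ outside $[-\frac12,\frac12]$. Put $\chi(x)=\prod_{i=1}^D\chi_0(Dx_i)$. By a union bound, $\E\chi\ge1/2$ under the standard Gaussian. For a table $\sigma:\{\pm1\}^D\to\{\pm1\}$, define
\[
\phi(x)=\tfrac12\tanh x_0+\tfrac12\,\sigma(\operatorname{sgn}x_1,\dots,\operatorname{sgn}x_D)\,\chi(x).
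\]
This function is smooth, its first two derivatives are bounded by $\poly(d)$, and a query reveals at most one entry of $\sigma$.

Let $t$ be the average of the table. Under the Gaussian, the signs of the coordinates are independent of $\chi$. The tilted mean
\[
M(\theta,t)=\E[\phi e^{-\theta\phi}]\big/\E[e^{-\theta\phi}]
\]
therefore depends on $\sigma$ only through $t$, and its numerator and denominator are affine in $t$. For $|\theta|\le2$ and $|t|\le1$, each derivative of $M$ is bounded independently of $D$. Moreover, $-1\le\partial_\theta M\le0$ and $M(0,t)=t\,\E\chi/2$.

The equilibrium has field $\theta\phi$, where $\theta=\ell'(m)$ and $m$ is the unique root of $m-M(\ell'(m),t)=0$. It gives the event $\{x_0>0\}$ a probability $P(\theta)$ that depends only on $\theta$. The function $P$ is smooth, with $P'<0$.

\paragraph{The loss.}
For the quadratic loss $\ell'(m)=m$, the function $m\mapsto m-M(m,t)$ has slope in $[1,2]$. Its root $m_0(t)$ thus satisfies $m_0(0)=0$ and $|m_0(t)|\ge|t|/8$. By implicit differentiation, each derivative of $g_0(t)=P(m_0(t))$ is bounded.

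Fix a smooth function $\vartheta$ supported in $[-1,1]$, with $\vartheta(0)>0$ and $|\vartheta|,|\vartheta'|\le1/2$. For $0<\eps\le1/(16l)$, define
\[
\ell'(m)=m+\eps^s\,\vartheta(m/\eps).
\]
Then $\frac12\le\ell''\le\frac32$, and the derivatives of $\ell$ up to order $s+1$ are bounded on $[-1,1]$. Let $\theta(t)$ be the corresponding equilibrium parameter and $g(t)=P(\theta(t))$. The function $g$ is $O(1)$-Lipschitz.

If $|t|\ge8\eps$, then $|m_0(t)|\ge\eps$, so $g(t)=g_0(t)$. At $t=0$ we have $|m|=|M(\theta,0)|\le|\theta|$, and hence $|\ell'(0)|\le|\theta|+\frac32|m|\le\frac52|\theta|$. It follows that $|g(0)-g_0(0)|\ge c_1\eps^s$. Let $\nabla^l$ denote the $l$-th finite difference on the grid $0,8\eps,\dots,8l\eps$. Then
\begin{equation}\label{eq:diff}
|\nabla^lg|\ge c_1\eps^s-C\eps^l .
\end{equation}

\paragraph{The algorithm.}
Now draw the entries of $\sigma$ independently with mean $t$, and let $a(t)$ be the overall probability that the output lies in $\{x_0>0\}$. The average of the table is within $2^{-D/2}$ of $t$ in $L^2$. For $D=\lceil4\log_2(1/\delta)\rceil$ and small $\delta$, the accuracy guarantee therefore implies $|a(t)-g(t)|\le2\delta$.

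Each new entry seen by the algorithm is a fresh sign. Hence $a(t)=\E_tF(Z_1,\dots,Z_n)$ for a fixed function $F$ with values in $[0,1]$, where the $Z_i$ are i.i.d.\ signs with mean $t$. Differentiating their joint law gives
\[
a^{(l)}(t)=l!\;\E_t\Bigl[F(Z)\sum_{|I|=l}\ \prod_{i\in I}\frac{Z_i}{1+tZ_i}\Bigr].
\]
The factors are independent and centered, with variance $1/(1-t^2)$. By the Cauchy--Schwarz inequality, $|a^{(l)}(t)|\le Cn^{l/2}$ for $|t|\le1/2$. Comparing $\nabla^la$ with \eqref{eq:diff} yields
\[
c_1\eps^s\le2^{l+1}\delta+C\eps^l(1+n)^{l/2}.
\]
Choose $\eps$ so that $c_1\eps^s=2^{l+2}\delta$. Then $1+n\ge c\,\eps^{-2+2s/l}$, which proves the claim for small $\delta$. \qed

\subsection{Proof of the claim in Remark~\ref{rem:estimation}}

For the quadratic loss, $\pi(\phi)$ is the value of the Lipschitz function $m_0$ at the average of the table. Draw the entries independently with mean $t=0$ or $t=32\delta$. With probability $1-o(1)$ as $\delta\to0$, we have $|\pi(\phi)-m_0(t)|\le\delta/2$. Since $|m_0(32\delta)-m_0(0)|\ge4\delta$, an estimate within $\delta$ identifies $t$ with probability at least $2/3-o(1)$. The two laws of $n$ signs have KL divergence $O(n\delta^2)$, so Pinsker's inequality forces $n=\Omega(\delta^{-2})$. \qed

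\end{document}
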